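# Faltings's strict modules in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $O_0$ be the valuation ring of a finite extension $K_0\ne\mathbb Q_p$ of $\mathbb Q_p$. We classify Faltings's finite flat strict $O_0$-modules over an arbitrary $p$-adically complete $O_0$-algebra $R$ by semilinear algebra over $O_0\otimes W(R)$, and prove that each of them is the kernel of an isogeny of $\pi_0$-divisible modules. As consequences we obtain the mixed characteristic versions of Abrashkin's classification and of his ramification estimate.

## 0. Introduction

Let $K_0$ be a local field with valuation ring $O_0$, uniformiser $\pi_0$ and residue field $\mathbb F_q$, $q=p^r$. For an $O_0$-algebra $R$, let $\mathrm{FGr}'(O_0)_R$ be the category of finite locally free strict $O_0$-modules over $R$, in the sense of Faltings [Fa], which are killed by a power of $\pi_0$.

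Suppose first that $K_0$ has characteristic $p$. Abrashkin classified these modules over complete discrete valuation rings with perfect residue field, embedded them into $\pi_0$-divisible groups and bounded their ramification [Ab1, Theorems 2, 3, 5]. He extended the classification to all base rings in [Ab2]; see also [HS].

If $K_0=\mathbb Q_p$, strict modules are ordinary finite flat commutative $p$-group schemes. Following work of Breuil and Kisin [Ki], they were classified over complete regular local rings with perfect residue field in [La3] and over perfectoid rings in [AL]. Madapusi and Mondal [MM] treat all $p$-adic bases, using perfect complexes on the syntomification stack.

For the remaining $K_0$, the classifications known to us concern divisible modules and kernels of their isogenies. Formal $\pi_0$-divisible modules are described in [ACZ] and [Mi]. For $p>2$, over complete regular local rings with perfect residue field, Cheng [Ch] classifies $\pi_0$-divisible modules and those finite group schemes which are kernels of isogenies between them. See [Ph] for divisible modules over discrete valuation rings, including $p=2$.

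From now on $K_0$ is a finite extension of $\mathbb Q_p$, with $K_0\ne\mathbb Q_p$ unless stated otherwise, and $R$ is **any** $p$-adically complete $O_0$-algebra. The prime $2$ is allowed. We prove the following.

A. *Classification* (Theorem 2). The category $\mathrm{FGr}'(O_0)_R$ is equivalent to an explicit category of two-term complexes of filtered projective modules with Frobenius over the single ring $O_0\otimes_{W(\mathbb F_q)}W(R)$. No nilpotence condition, connection or descent datum occurs. The corresponding statement for $K_0=\mathbb Q_p$ is false (Proposition 5).

B. *Embedding* (Theorem 1). Every object of $\mathrm{FGr}'(O_0)_R$ is the kernel of an isogeny of $\pi_0$-divisible modules over $R$ itself, without localisation.

C. *Breuil–Kisin form* (Theorem 3). If $R$ is perfectoid, or complete regular local with perfect residue field, the complexes can be replaced by modules. This removes both restrictions from Cheng's classification of finite group schemes. For discrete valuation rings it removes the assumption on the characteristic from Theorem 2 of [Ab1].

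The starting point is that for $K_0\neq\mathbb Q_p$ a strict module has no multiplicative part. It is therefore within reach of the display theory of Zink and Lau, even when it is not connected. A related observation on divisible groups is [LMZ, Lemma 5.3]. The main difficulty is that over a general base a strict action is an additional structure on an $O_0$-module scheme. We convert this structure into a modification of the Hodge filtration on a resolution by displays.

In n.1 we describe strict actions by homotopies. In n.2 we set up the linear algebra and embed unipotent group schemes into $p$-divisible groups, using Oort's idea [Oo] of altering a formal group law in high degrees. Results A–C are proved in n.3; passing from divisible to finite groups through isogenies is the strategy of [Ki]. Applications to Galois modules are in n.4.

## 1. Definitions and first properties

### 1.1. Strict modules

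Call a surjection $B'\to B$ of augmented $R$-algebras *small* if its kernel is killed by the augmentation ideal of $B'$. Let $G=\operatorname{Spec}A(G)$ be a finite locally free commutative group scheme. A *deformation* of $G$ is a small surjection $A^\flat\to A(G)$ such that:

- its kernel $N$ and the cotangent space $t^*$ of $A^\flat$ are finite projective $R$-modules;
- for every small $B'\to B$, each augmented morphism $A(G)\to B$ lifts to $A^\flat\to B'$.

The standard example is $R[\bar X]/(I\cdot I_0)$, where $A(G)=R[\bar X]/I$ and $I_0=(\bar X)\supset I$. It commutes with base change. The formalism of [Fa] and [Ab1, n.1] uses only the lifting property, and gives the following.

a) The objects $(G,A^\flat)$, with lifted homomorphisms as morphisms, form an additive category. Sums are formed with the unique lifting of the comultiplication which satisfies the counit identities.

b) The complex $d:t\to n$ dual to $N\to t^*$ is an additive functor on this category.

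c) The liftings of $0:G\to G'$ form the group $\operatorname{Hom}_R(n,t')$. An element $u$ induces $ud$ on $t$ and $d'u$ on $n$. Other morphisms compose with $u$ through their effect on $n$ and $t'$.

A *strict action* is a ring homomorphism $O_0\to\operatorname{End}(G,A^\flat)$ such that each $a\in O_0$ acts on $t$ and $n$ as the scalar $a$. A homomorphism $G\to G'$ is *strict* if one, hence by c) every, lifting commutes with the actions. These are the morphisms of $\mathrm{FGr}'(O_0)_R$.

The choice of deformation does not matter. If $\alpha,\beta$ lift $\mathrm{id}_G$ in the two directions between two deformations, and $\alpha\beta=1+u$, then a strict action $[a]$ on the first gives the strict action $\alpha[a]\beta-au$ on the second. This is the only one for which $\alpha$ is equivariant, and $\beta$ is then equivariant too. In particular, a strict homomorphism which is an isomorphism of group schemes has a strict inverse.

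### 1.2. Kernels of isogenies

A *$\pi_0$-divisible module* is a $p$-divisible group $X$ with an action of $O_0$ which is scalar on $\operatorname{Lie}X$.

**Proposition 1.** *Let $d:X_0\to X_1$ be an equivariant isogeny of $p$-divisible groups with arbitrary $O_0$-actions. Put $G=\operatorname{Ker}d$ and $\ell_i=\operatorname{Lie}X_i$. Strict actions lifting the given action on $G$ correspond bijectively to additive maps $h:O_0\to\operatorname{Hom}_R(\ell_1,\ell_0)$ such that*
$$h_ad=[a]-a,\qquad dh_a=[a]-a,\qquad h_{ab}=h_a[b]+ah_b.\tag{1}$$
*An equivariant morphism $(g_0,g_1)$ of isogenies induces a strict homomorphism if and only if $g_0h_a=h'_ag_1$ for all $a$.*

*Proof.* Suppose first that $p$ is nilpotent. Let $\operatorname{Spec}B$ be the preimage in $X_0$ of the first infinitesimal neighbourhood of zero in $X_1$. As $d$ is flat, the kernel of $B\to A(G)$ is $A(G)\otimes\ell_1^\vee$. Put $A^\flat=B/(I_G\otimes\ell_1^\vee)$, where $I_G$ is the augmentation ideal.

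Along a small surjection, lifting an augmented point of $G$ to $\operatorname{Spec}A^\flat$ is the same as lifting it to $X_0$. Since $X_0$ is formally smooth [Me, II.3.3.13], $A^\flat$ is a deformation. It is functorial in the isogeny, its addition is that of $X_0$, and its complex $t\to n$ is $\ell_0\to\ell_1$.

For general $R$, take the limit over the rings $R/p^m$. The limit has the lifting property because it maps to a standard deformation: modulo $p^m$ such maps form a torsor under the reduction of a fixed finite projective module, so they can be chosen compatibly.

Functoriality gives an action $[a]$ on $(G,A^\flat)$. By c), any other lifting is $[a]-h_a$. The first two identities in (1) say that it is scalar on $t$ and $n$. Given this, the third says that it is multiplicative, and forces $h_1=0$. The last assertion also follows from c). ∎

If $X_0$ and $X_1$ are $\pi_0$-divisible modules, we give $\operatorname{Ker}d$ the strict action $h=0$. There can be others. For example, take $d=\pi_0$ on a Lubin–Tate group over an $\mathbb F_q$-algebra. Then every derivation $O_0\to R$ solves (1), and nonzero ones exist when $K_0/\mathbb Q_p$ is ramified.

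### 1.3. Unipotence

Let $\Lambda=O_0\otimes_{\mathbb Z_p}R$, let $\mu:\Lambda\to R$ be the multiplication and let $\mathfrak j=\operatorname{Ker}\mu$.

**Lemma 1.** *Suppose that $h$ satisfies (1) and $\ell_1$ is projective over $\Lambda$. There is a $\Lambda$-linear $s:\mathfrak j\ell_1\to\ell_0$ such that $ds$ is the inclusion. The modules*
$$\bar\ell_0=\ell_0/s(\mathfrak j\ell_1),\qquad\bar\ell_1=\ell_1/\mathfrak j\ell_1$$
*are killed by $\mathfrak j$ and projective over $R$. The projection $\ell_\bullet\to\bar\ell_\bullet$ is a quasi-isomorphism and kills the image of every $h_a$.*

*Proof.* An additive map into a $p$-adically separated module is $\mathbb Z_p$-linear. So $h$ extends $R$-linearly to $\Lambda$, and
$$h_xd=x-\mu(x),\qquad dh_x=x-\mu(x),\qquad h_{xy}=h_xy+\mu(x)h_y.$$
For $j\in\mathfrak j$ we get $h_{jy}=h_jy$ and $yh_j=(h_yd+\mu(y))h_j=h_{yj}$. Hence $j\otimes m\mapsto h_j(m)$ defines a $\Lambda$-linear map $s$ on $\mathfrak j\otimes_\Lambda\ell_1=\mathfrak j\ell_1$, and $ds$ is the inclusion.

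Since $\bar\ell_1$ is projective over $R$, the submodule $\mathfrak j\ell_1$ is a direct summand over $R$. Thus $s$ has an $R$-linear retraction and $\bar\ell_0$ is projective. It is killed by $\mathfrak j$ because $jm=h_j(dm)$ for $m\in\ell_0$. The kernel of the projection is the acyclic complex $s(\mathfrak j\ell_1)\to\mathfrak j\ell_1$. Finally, $h_a=h_{a\otimes1-1\otimes a}$. ∎

Call a finite or $p$-divisible group *unipotent* if its geometric fibres in characteristic $p$ have no multiplicative part.

**Proposition 2.** *All objects of $\mathrm{FGr}'(O_0)_R$ and all $\pi_0$-divisible modules are unipotent.*

*Proof.* We may assume that $R=k$ is an algebraically closed field of characteristic $p$. Embed $G$ into a $p$-divisible group $X$ [BBM, 3.1.1], hence equivariantly into $X_0=\operatorname{Hom}_{\mathbb Z_p}(O_0,X)$. Put $X_1=X_0/G$.

Multiplicative parts split off functorially. If $G$ is not unipotent, then by elementary divisors the isogeny $X_0\to X_1$ has an equivariant direct summand
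$$\pi_0^n:O_0\otimes\mu_{p^\infty}\to O_0\otimes\mu_{p^\infty},\qquad n\ge1.$$
The corresponding diagonal block of $h$ satisfies (1), with $\ell_0=\ell_1=\Lambda$. Lemma 1 gives $\mathfrak j=s(\pi_0^n\mathfrak j)$, so $\dim_k\pi_0^n\mathfrak j\ge\dim_k\mathfrak j$. As $\pi_0\otimes1$ is nilpotent, $\mathfrak j=0$. But $\dim_k\mathfrak j=[K_0:\mathbb Q_p]-1>0$.

For a $\pi_0$-divisible module $X$, apply this to $X[p]$. ∎

### 1.4. Butterflies

We use a standard device, going back to Deligne, under the name given to it by Noohi. In an exact category, a *butterfly* from $d:X_0\to X_1$ to $d':X'_0\to X'_1$ consists of an exact sequence and a complex
$$0\to X'_0\xrightarrow{i}Z\xrightarrow{\rho}X_1\to0,\qquad X_0\xrightarrow{\alpha}Z\xrightarrow{\beta}X'_1,$$
with $\rho\alpha=d$ and $\beta i=d'$. It is *invertible* if the complex is also short exact. Put $D=(\alpha,i):X_0\oplus X_0'\to Z$. There are morphisms of arrows $c=(\mathrm{pr}_1,\rho):D\to d$ and $c'=(\mathrm{pr}_2,\beta):D\to d'$.

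**Lemma 2.** *Let $d$ be an isogeny and $d'$ a morphism of $p$-divisible groups, with or without $O_0$-actions.*

a) *For each butterfly, $D$ is an isogeny whose kernel is the graph of a homomorphism $g:\operatorname{Ker}d\to\operatorname{Ker}d'$. This identifies isomorphism classes of butterflies with (equivariant) homomorphisms.*

b) *The butterfly is invertible if and only if $d'$ is an isogeny and $g$ is an isomorphism.*

c) *If $d,d'$ are isogenies of $\pi_0$-divisible modules, then $g$ is strict if and only if $Z$ is a $\pi_0$-divisible module.*

*Proof.* The map $D$ is the identity on $X_0'$ and induces $d$ on the quotients. So it is an isogeny, and its kernel projects isomorphically onto $\operatorname{Ker}d$. Conversely, $g$ determines the butterfly $Z=(X_0\times X_0')/\mathrm{graph}(g)$. This proves a). Part b) follows from the same two arguments with $d$ and $d'$ interchanged.

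For c), transport the strict action of $\operatorname{Ker}d$ to $\operatorname{Ker}D$. By Proposition 1 applied to $c$, it is given by maps $(0,h'_a):\operatorname{Lie}Z\to\ell_0\oplus\ell_0'$. By the same proposition applied to $c'$, the map $g$ is strict exactly when $h'=0$. Now $ih'_a=[a]-a$ on $\operatorname{Lie}Z$, and $\operatorname{Lie}(i)$ is injective. ∎

## 2. Windows and unipotent group schemes

### 2.1. Frames

We recall the formalism of Zink and Lau in matrix form. A *frame* $\mathcal F=(S,J,\sigma,\sigma_1,\theta)$ consists of a ring $S$ henselian along an ideal $J$, an endomorphism $\sigma$, a $\sigma$-linear map $\sigma_1:J\to S$, and an element $\theta$ with $\theta\sigma_1=\sigma$ on $J$.

A *pair* $Y=(P,Q)$ is a finite projective $S$-module $P$ with a submodule $Q\supset JP$ such that $\operatorname{Lie}Y:=P/Q$ is projective over $S/J$. By lifting idempotents we can write $P=L\oplus T$ with $Q=L\oplus JT$. So each pair is a direct summand of a sum of copies of
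$$U=(S,S),\qquad U'=(S,J).$$
Morphisms are linear maps preserving $Q$. A short complex of pairs is *exact* if it is so on $P$ and on $\operatorname{Lie}$, hence on $Q$. It then splits: lift the summand $L$ of the quotient into $Q$, and the summand $T$ into $P$.

Choosing a decomposition for each pair, define an additive functor by
$$Y_\sigma=\sigma^*L\oplus\sigma^*T,\qquad
\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}_{\!\sigma}=
\begin{pmatrix}\sigma(a_{11})&\theta\sigma(a_{12})\\\sigma_1(a_{21})&\sigma(a_{22})\end{pmatrix}.$$
Here $a_{21}:L\to JT'$. A *window* is a pair with an isomorphism $\Phi:Y_\sigma\to P$.

### 2.2. The category $\mathrm{Mod}'(\mathcal F)$

An object of $\mathrm{Mod}(\mathcal F)$ is a two-term complex of pairs $d:Y_0\to Y_1$ with a homotopy equivalence of complexes of $S$-modules
$$\Phi:(Y_\bullet)_\sigma\to P_\bullet .$$
A morphism is represented by a chain map $f:Y_\bullet\to Y'_\bullet$ and a linear map $\eta:(Y_1)_\sigma\to P'_0$ such that
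$$f\Phi-\Phi'f_\sigma=d'\eta+\eta d_\sigma.\tag{2}$$
We factor out the representatives $(d'u+ud,\ u\Phi-\Phi'u_\sigma)$, where $u:Y_1\to Y_0'$ is a morphism of pairs. Composition is given by $(f',\eta')(f,\eta)=(f'f,\ f'\eta+\eta'f_\sigma)$.

Let $\mathrm{Mod}'(\mathcal F)$ be the full subcategory of objects whose identity is killed by a power of $p$.

**Lemma 3.** *Every object of $\mathrm{Mod}(\mathcal F)$ is isomorphic to a complex of windows, that is, to an object with bijective $\Phi$.*

*Proof.* Adding a complex $\mathrm{id}:Y\to Y$, or changing $\Phi$ by a homotopy, preserves the isomorphism class. Since $U_\sigma=U'_\sigma=S$, we may thus assume $(Y_1)_\sigma\cong P_1$. Identify these modules.

Let $\Psi$ be a homotopy inverse of $\Phi$, and write $1-\Phi_1\Psi_1=d\kappa$. Add $\mathrm{id}:Y_1\to Y_1$ and consider
$$\Theta_0=\begin{pmatrix}\Phi_0&\kappa\\ d_\sigma&-\Psi_1\end{pmatrix},\qquad
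\Theta_1=\begin{pmatrix}\Phi_1&1-\Phi_1\Psi_1\\1&-\Psi_1\end{pmatrix}
=\begin{pmatrix}\Phi_1&1\\1&0\end{pmatrix}\begin{pmatrix}1&-\Psi_1\\0&1\end{pmatrix}.$$
This is a chain map. It is homotopic to $\Phi\oplus0$, because the other three blocks factor through a contractible complex. So $\Theta$ is a quasi-isomorphism with $\Theta_1$ bijective, and therefore $\Theta_0$ is bijective. ∎

**Lemma 4.** *Morphisms in $\mathrm{Mod}(\mathcal F)$ between complexes of windows correspond bijectively to isomorphism classes of butterflies of windows.*

*Proof.* After splitting the exact sequence of pairs, a butterfly has the form
$$Z=Y_1\oplus Y_0',\quad\alpha=\begin{pmatrix}d\\-f_0\end{pmatrix},\quad\beta=(f_1,d'),\quad
\Phi_Z=\begin{pmatrix}\Phi_1&0\\-\eta&\Phi'_0\end{pmatrix}.\tag{3}$$
The condition $\beta\alpha=0$ says that $f$ is a chain map. Compatibility of $\alpha$ and $\beta$ with $\Phi_Z$ is (2) in degrees $0$ and $1$. Changing the splitting by $u$ adds $(d'u+ud,\ u\Phi-\Phi'u_\sigma)$ to $(f,\eta)$. ∎

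### 2.3. Known classifications of $p$-divisible groups

We use three frames $\mathcal F_0=(A,I,\varphi,\varphi_1,\vartheta)$ with $A/I=R$. For them the functor of n.2.1 is written $Y_\varphi$.

**(W)** $R$ is arbitrary and $\mathcal F_0=(W(R),VW(R),F,V^{-1},p)$. Its windows are Zink's displays.

**(R)** $R$ is complete regular local with perfect residue field $k$. Here $A=W(k)[[x_1,\dots,x_n]]$, the $x_i$ map to regular parameters, and $\varphi(x_i)=x_i^p$.

**(P)** $R$ is perfectoid and $A=W(R^\flat)$.

In cases (R) and (P), $I$ is generated by a non-zero-divisor $E$, and $\varphi_1(Ea)=\varphi(a)$, $\vartheta=\varphi(E)$. Thus $Y_\varphi=\varphi^*Q$. In all cases each maximal ideal of $A$ is the preimage of $(p)$ under a homomorphism $A\to W(k)$ with $k$ a perfect field. In cases (R) and (P) this homomorphism sends $E$ to a uniformiser.

We need the following known results. In case (W), unipotent $p$-divisible groups over $R$ are equivalent to those windows whose geometric fibres in characteristic $p$ are the Dieudonné modules of unipotent groups, compatibly with base change. This is the dual form of the theorem of Zink and Lau [Zi], [La1]; see [La2, Theorem C and 2.1–2.3]. In cases (R) and (P), all $p$-divisible groups are equivalent to all windows, by [La3, Theorem A and §6] and [AL, §4] respectively.

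These equivalences are covariant and identify $\operatorname{Lie}X$ with $P/Q$. They preserve and reflect exactness, since on both sides this can be tested over perfect fields at the closed points.

### 2.4. Embedding unipotent group schemes

**Proposition 3.** *Every unipotent finite locally free commutative $p$-group scheme $G$ over $R$ is the kernel of an isogeny $X_0\to X_1$ of unipotent $p$-divisible groups. If $O_0$ acts on $G$, the isogeny can be chosen equivariant, with $\operatorname{Lie}X_1$ projective over $\Lambda$.*

*Proof.* Suppose first that $p$ is nilpotent. The augmentation ideal of the Cartier dual $H=G^\vee$ satisfies $I_H^\nu=0$ for some $\nu$. So $H$ embeds into the formal completion of the smooth group of units of $A(G)$. After adding a formal vector group, we have $H\subset\mathcal L$, where $\mathcal L$ is a commutative formal Lie group with free Lie algebra of rank $n$.

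By Cartier theory [Ha, §27], the Cartier module of $\mathcal L$ has a column $m$ of $n$ generators, with relations
$$Fm=\sum_{k\ge0}V^k[C_k]m.$$
Here $C_k\in M_n(R)$ and brackets denote Teichmüller entries. In the corresponding coordinates, the terms of degree $\le p^N$ of the group law depend only on $C_0,\dots,C_{N-1}$. Choose $N$ with $p^N\ge2\nu$, and define a $2n$-dimensional formal group $\mathcal L'$ by
$$Fm=\sum_{k<N}V^k[C_k]m+V^Nm',\qquad Fm'=V^Nm.\tag{4}$$
Its law agrees with that of $\mathcal L\times\widehat{\mathbb G}_a^n$ in degrees $\le p^N$. Hence the same coordinates embed $H$ into $\mathcal L'$.

To see that $\mathcal L'$ is $p$-divisible, define a display. Let $T$ have basis $m,m'$ and let $L$ have basis $l_k,l'_k$ for $1\le k\le N$, all columns of length $n$. For $1\le k<N$ put
$$\Phi m=[C_0]m+l_1,\quad\Phi l_k=[C_k]m+l_{k+1},\quad\Phi l_N=m',$$
$$\Phi m'=l'_1,\quad\Phi l'_k=l'_{k+1},\quad\Phi l'_N=m.$$
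The right-hand sides form a basis. Over a perfect field, $V$ is strictly triangular modulo $p$ for the ordering $l'_1,\dots,l'_N,m,l_1,\dots,l_N,m'$. So the display is nilpotent.

By [Zi, Corollary 89, Proposition 90], its formal group is $p$-divisible, and the Cartier module of this group is defined by $Ft=\Phi t$ and $l=V\Phi l$ for the basis elements $t\in T$, $l\in L$. Eliminating $l_k$ and $l_k'$ gives (4). The dual of $\mathcal L'\to\mathcal L'/H$ is the required isogeny.

For general $R$ it suffices to lift a given presentation $d:X_0\to X_1$ of $G$ from $R/p^j$ to $R/p^{j+1}$, and then pass to the limit. Choose some presentation $d'$ over $R/p^{j+1}$. By Lemma 2, $\mathrm{id}_G$ gives an invertible butterfly from $d$ to $d'\bmod p^j$. Write it in the form (3). Then $\beta=(f_1,d')$ is a split epimorphism of pairs, and the first column $\Xi$ of $\Phi_Z$ satisfies
$$\beta\,\Xi=\Phi'_1(f_1)_\varphi.$$
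Lift the pair $Y_1$ and the morphism $f_1$ arbitrarily. By Nakayama's lemma $\beta$ is still a split epimorphism. So $\Xi$ lifts to a solution of this equation, and its first component remains bijective. We have now lifted the windows $Y_1$, $Z$ and the morphism $\beta$. Taking $\operatorname{Ker}\beta$ lifts $Y_0$ and the whole invertible butterfly. Lemma 2b), with the roles of $d$ and $d'$ reversed, shows that the lifted $d$ is a presentation of $G$.

Finally, let $O_0$ act on $G$, and let $X_0\to X_1$ be any presentation. The inclusion $G^\vee\subset X_1^\vee$ gives an equivariant embedding into $\operatorname{Hom}_{\mathbb Z_p}(O_0,X_1^\vee)$. Taking the quotient and dualising gives an equivariant presentation with target $O_0\otimes_{\mathbb Z_p}X_1$. ∎

## 3. Classification of strict $O_0$-modules

### 3.1. Windows with strict action

Let $\mathcal F_0$ be one of the frames of n.2.3. The map $W(\mathbb F_q)\to R$ lifts uniquely to $A$, compatibly with Frobenius. Put
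$$S=O_0\otimes_{W(\mathbb F_q)}A,\qquad J=\operatorname{Ker}(S\to R),\qquad\sigma=1\otimes\varphi^r.$$
The ring $S$ is finite over $A$, and $J$ is nilpotent modulo $IS+pS$. So $S$ is henselian along $J$. We also have
$$\widetilde S:=O_0\otimes_{\mathbb Z_p}A=\prod_{i\in\mathbb Z/r}S_i,\qquad S_0=S,\quad\varphi^*S_i=S_{i+1}.$$

**Lemma 5.** *An $\widetilde S$-module which is finite projective over $A$ is projective over $\widetilde S$.*

*Proof.* After each base change $A\to W(k)$ of n.2.3, it is torsion free over the product of discrete valuation rings $O_0\otimes W(k)$, hence projective. So it is projective modulo every maximal ideal of $A$. Apply the fibre criterion for flatness. ∎

Let $\epsilon(x)\in W(\mathbb F_q)[x]$ be the Eisenstein polynomial of $\pi_0$, of degree $e_0$. We define an element $\xi\in J$ and put $\theta=\sigma(\xi)$.

In case (W), let $\xi=\pi_0\otimes1-1\otimes[\pi_0]$. Then $J=\xi S+IS$.

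In cases (R) and (P), let $\xi=E$ if $e_0=1$. If $e_0>1$, lift $\pi_0\in R$ to $\varpi\in A$ and let $\xi=\pi_0\otimes1-1\otimes\varpi$. The element $\epsilon(\varpi)\in EA$ maps to a uniformiser of each $W(k)$, so it generates $EA$, and $S/\xi=A/\epsilon(\varpi)=R$. Thus for every $e_0$, the element $\xi$ generates $J$, is a non-zero-divisor, and maps to a uniformiser of each $O_0\otimes_{W(\mathbb F_q)}W(k)$.

A pair for $(S,J)$ is in particular an $\mathcal F_0$-pair.

**Lemma 6.** *The $S_1$-modules $U_\varphi$ and $U'_\varphi$ are free of rank one. There is a frame $\mathcal F=(S,J,\sigma,\sigma_1,\theta)$ such that $Y_\sigma\cong(\varphi^{r-1})^*Y_\varphi$, functorially in the $\mathcal F$-pair $Y$.*

*Proof.* Clearly $U_\varphi=S_1$. We claim that $U'_\varphi$ has a basis element which the inclusion $U'\to U$ sends to $\varphi(\xi)$. In cases (R) and (P) this is clear, since $U'_\varphi=\varphi^*J$.

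In case (W) it suffices, by base change, to take $R=O_0$. Then $S_1$ is local, and $U'_\varphi$ is free of rank one by Lemma 5. Its image in $S_1$ is the ideal generated by $\varphi(J)$, that is, $(p,\varphi(\xi))$. Write $\epsilon([\pi_0])=V(w)$. Comparing ghost components gives $pw_0=\epsilon^\varphi(\pi_0^p)$, which is $p$ times a unit. So $w$ is a unit, and
$$S_1/\varphi(\xi)=A/\varphi(\epsilon([\pi_0]))=A/p.$$
Hence $\varphi(\xi)$ divides $p$, and the claim follows.

With these bases, the additive functor $(\varphi^{r-1})^*Y_\varphi$ sends $U$ and $U'$ to $S$, a scalar $a$ to $\sigma(a)$, and the inclusion $U'\to U$ to $\theta$. Define $\sigma_1$ as its effect on $J=\operatorname{Hom}(U,U')$. Then $\sigma_1$ is $\sigma$-linear and $\theta\sigma_1=\sigma$. The functor agrees with $Y_\sigma$ on the full subcategory $\{U,U'\}$, hence on all pairs. ∎

In case (W) the frame is functorial in $R$ and is given by
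$$\theta=\pi_0\otimes1-1\otimes[\pi_0^q],\qquad\sigma_1(\xi)=1,\qquad\sigma_1(Vw)=\frac p\theta\,F^{r-1}w,$$
where $p/\theta$ is computed for $R=O_0$. Indeed, these formulas hold when $R$ has no $p$-torsion, and follow in general by functoriality.

**Proposition 4.** *In all three cases, $\pi_0$-divisible modules over $R$ and $\mathcal F$-windows are equivalent exact categories.*

For formal modules this is a variant of the constructions in [ACZ] and [Mi, Part III].

*Proof.* Call an $\mathcal F_0$-pair with $O_0$-action *strict* if the action is scalar on its Lie module. By n.2.3, $\pi_0$-divisible modules are equivalent to strict pairs with an equivariant window structure. In case (W), unipotence is automatic on both sides, by Proposition 2 applied to the geometric fibres.

A strict pair decomposes over the $S_i$. Its $0$-th component is an $\mathcal F$-pair $Y$, and its other components have $Q^{(i)}=P^{(i)}$. A window structure is a chain of isomorphisms
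$$Y_\varphi\to P^{(1)},\quad\varphi^*P^{(1)}\to P^{(2)},\quad\dots,\quad\varphi^*P^{(r-1)}\to P^{(0)}.$$
Eliminating $P^{(1)},\dots,P^{(r-1)}$ leaves one isomorphism $Y_\sigma\to P^{(0)}$, by Lemma 6. The eliminated modules are additive functors of $Y$, so exact sequences correspond. ∎

### 3.2. The embedding theorem

**Theorem 1.** *Every $G\in\mathrm{FGr}'(O_0)_R$ is isomorphic, as a strict module, to the kernel of an isogeny of $\pi_0$-divisible modules over $R$.*

*Proof.* By Propositions 2 and 3, $G$ has an equivariant presentation $d:X_0\to X_1$ by unipotent $p$-divisible groups, with $\ell_1$ projective over $\Lambda$. Let $h$ describe its strict action. Let $(Y_\bullet,\Phi)$ be the corresponding complex of displays.

With $\bar\ell_i$ as in Lemma 1, define strict pairs
$$\bar Y_i=\bigl(P_i,\ \operatorname{Ker}(P_i\to\bar\ell_i)\bigr).$$
The identity of $P_\bullet$ gives an equivariant chain map $f:Y_\bullet\to\bar Y_\bullet$, with $\operatorname{Lie}(f_0)h_a=0$. Its cone is exact on $P$ and on $\operatorname{Lie}$, so it splits as a complex of $\mathcal F_0$-pairs. Hence $f_\varphi$ is a quasi-isomorphism. By Lemma 5 it is a homotopy equivalence *over $\widetilde S$*. We can therefore choose an $\widetilde S$-linear homotopy equivalence $\bar\Phi:(\bar Y_\bullet)_\varphi\to\bar P_\bullet$ such that $\bar\Phi f_\varphi$ is homotopic to $f\Phi$ over $\widetilde S$.

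Every strict pair is a direct summand of a sum of copies of $(\widetilde S,\widetilde S)$ and $(\widetilde S,\operatorname{Ker}(\widetilde S\to R))$. By Lemma 6 both satisfy $Y_\varphi\cong\widetilde S$. So the proof of Lemma 3 applies to strict pairs and $\widetilde S$-linear maps. After adding a contractible complex of strict pairs to $\bar Y_\bullet$, we may assume that $\bar\Phi$ is bijective. The stated properties of $f$ persist. Now $\bar Y_\bullet$ corresponds to a morphism $\bar d:\bar X_0\to\bar X_1$ of $\pi_0$-divisible modules.

Choose an $\widetilde S$-linear $\eta$ satisfying (2). Formula (3) defines an equivariant butterfly of displays, which is invertible because the cone of $f$ is exact. Its middle term is unipotent, being an extension of unipotent displays. So it comes from an invertible butterfly of $p$-divisible groups. By Lemma 2, $\bar d$ is an isogeny, and $c,c'$ induce equivariant isomorphisms
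$$G\longleftarrow\operatorname{Ker}D\longrightarrow\operatorname{Ker}\bar d.$$

It remains to compare the strict actions. We have $\operatorname{Lie}Z=\ell_1\oplus\operatorname{Lie}\bar X_0$ as $\Lambda$-modules, and $D(x,y)=(dx,\,y-f_0x)$. Put $\tilde h_a(x,y)=(h_ax,0)$. Since $f_0h_a=0$ and $O_0$ acts on $\operatorname{Lie}\bar X_0$ by scalars, $\tilde h$ satisfies (1) for $D$. Moreover $\mathrm{pr}_1\tilde h_a=h_a\rho$ and $\mathrm{pr}_2\tilde h_a=0$. By Proposition 1 both isomorphisms are strict. ∎

### 3.3. The classification

**Theorem 2.** *Let $K_0\ne\mathbb Q_p$, let $R$ be any $p$-adically complete $O_0$-algebra, and let $\mathcal F$ be the frame on $O_0\otimes_{W(\mathbb F_q)}W(R)$ from n.3.1. There is an equivalence of categories, compatible with base change,*
$$\mathrm{Gr}:\mathrm{Mod}'(\mathcal F)\longrightarrow\mathrm{FGr}'(O_0)_R.$$
*In cases (R) and (P) there is also such an equivalence for the corresponding frame $\mathcal F$.*

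*Proof.* By Lemma 3 we may restrict to complexes of windows. By Proposition 4 these are the morphisms $d:X_0\to X_1$ of $\pi_0$-divisible modules.

By the definition of morphisms, such an object is killed by $p^n$ exactly when there is a $u:X_1\to X_0$ with $du=p^n$ and $ud=p^n$. This holds for some $n$ exactly when $d$ is an isogeny. Indeed, given $u$, the map $d$ is an epimorphism and $u$ maps $X_1[p^n]$ onto $\operatorname{Ker}d$, which is therefore flat by the fibre criterion. The converse is clear. Put $\mathrm{Gr}(d)=\operatorname{Ker}d$. By Theorem 1 every strict module arises in this way.

Lemma 4, Proposition 4 and Lemma 2a), c) give bijections
$$\mathrm{Gr}:\operatorname{Hom}(d,d')\longrightarrow\operatorname{Hom}_{\mathrm{FGr}'}(\operatorname{Ker}d,\operatorname{Ker}d').$$
It remains to check that they respect composition.

Let $b$ be a chain map of complexes of windows, that is, a morphism with $\eta=0$. By (3), $\mathrm{Gr}(b)$ is the induced map of kernels. For any morphism $m$, the map $b_1\oplus\mathrm{id}$ sends the butterfly of $mb$ to that of $m$. Hence $\mathrm{Gr}(mb)=\mathrm{Gr}(m)\mathrm{Gr}(b)$.

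Now let $c,c'$ be the chain maps attached to the butterfly of $m$. Then $\mathrm{Gr}(mc)=\mathrm{Gr}(m)\mathrm{Gr}(c)=\mathrm{Gr}(c')$, so $mc=c'$. For any further morphism $m'$,
$$\mathrm{Gr}(m'm)\mathrm{Gr}(c)=\mathrm{Gr}(m'c')=\mathrm{Gr}(m')\mathrm{Gr}(m)\mathrm{Gr}(c).$$
Since $\mathrm{Gr}(c)$ is invertible, $\mathrm{Gr}$ is a functor. In case (W) its construction commutes with base change. ∎

**Remark.** The theorem gives equations for $G=\mathrm{Gr}(Y_\bullet,\Phi)$. Regard $y\in Q_i$ as a morphism $U\to Y_i$, so that $y_\sigma\in(Y_i)_\sigma$. Then
$$G(R)=\frac{\{(y,z)\in Q_1\oplus P_0\ :\ y-\Phi(y_\sigma)=dz\}}{\{(du,\ u-\Phi(u_\sigma))\ :\ u\in Q_0\}}.$$
Indeed, the window $(U,1)$ corresponds to $K_0/O_0$. By Lemma 4 the right-hand side classifies butterflies from $0\to K_0/O_0$ to $X_0\to X_1$. Taking $\operatorname{Ker}\beta$ identifies these with $\operatorname{Ext}^1_{O_0}(K_0/O_0,G)=G(R)$.

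### 3.4. Breuil–Kisin modules

Suppose we are in case (R) or (P), so that $R=S/\xi$. Let $\mathrm{BK}(S)$ be the category of triples $(M,\phi,\psi)$, where:

a) $M$ is killed by a power of $p$ and is the cokernel of an injective map of finite projective $S$-modules;

b) $\phi:\sigma^*M\to M$ and $\psi:M\to\sigma^*M$ are linear, with $\phi\psi=\xi$ and $\psi\phi=\xi$.

The functor $\operatorname{Ext}^1_S(-,S)$, which interchanges $\phi$ and $\psi$, is a duality of this category.

**Theorem 3.** *If $R$ is perfectoid, or complete regular local with perfect residue field, then $\mathrm{FGr}'(O_0)_R$ is equivalent, and hence also antiequivalent, to $\mathrm{BK}(S)$.*

*Proof.* We identify $\mathrm{Mod}'(\mathcal F)$ with $\mathrm{BK}(S)$. Consider the abelian category of diagrams of $S$-modules $Q\xrightarrow{v}P\xrightarrow{w}Q$ with $vw=\xi$ and $wv=\xi$. Pairs form a full subcategory. They are projective objects, since $U$ and $U'$ represent the functors $Q$ and $P$.

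Conversely, a diagram with $P$ and $Q$ finite projective is a pair. To see this, localise at a maximal ideal. There is a local homomorphism to a discrete valuation ring sending $\xi$ to a uniformiser. So the ranks of $v$ and $w$ over the residue field add up to $\operatorname{rk}P$. In suitable bases $v=\operatorname{diag}(1,v')$, where $v'$ vanishes over the residue field. Then $w=\operatorname{diag}(\xi,w')$ with $w'$ invertible. Hence $v'=\xi w'^{-1}$, and $\operatorname{Coker}v$ is locally free over $R$.

The ring $S$ has no $p$-torsion. So for an object of $\mathrm{Mod}'(\mathcal F)$ the maps $d$ and $d_\sigma$ are injective, and $Y_\bullet$ is a projective resolution of a $p$-power torsion diagram $(Q,P,v,w)$. As $(Y_i)_\sigma=\sigma^*Q_i$, the map $\Phi$ induces an isomorphism $\sigma^*Q\to P$. Put
$$M=Q,\qquad\phi=w\Phi,\qquad\psi=\Phi^{-1}v.$$
Homotopy classes of chain maps are morphisms of the cokernel diagrams. A map $\eta$ as in (2) exists exactly when such a morphism commutes with $\Phi$, and it is then unique. So this functor is fully faithful.

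Given $(M,\phi,\psi)$, choose a surjection from a pair $Y_1$ onto the diagram $(M,\sigma^*M,\psi,\phi)$. The module $\sigma^*M$ also satisfies a): the pull-back of a presentation of $M$ is bijective after inverting $p$, hence injective. So the kernel $Y_0$ consists of finite projective modules and is a pair. The identity of $\sigma^*M$ lifts to a homotopy equivalence $\Phi:(Y_\bullet)_\sigma\to P_\bullet$ between two projective resolutions. This proves essential surjectivity. ∎

### 3.5. Relation to the other coefficient rings

**3.5.1.** Let $R=O$ be the valuation ring of a complete discretely valued field $K\supset K_0$ with perfect residue field $k$, and put $e=e(K/K_0)$. Then
$$S=(O_0\otimes_{W(\mathbb F_q)}W(k))[[x]],\qquad\sigma(x)=x^q,$$
and $\xi$ is a unit times $x^e$ modulo $\pi_0$.

Condition a) now says that $M$ is finitely generated, killed by a power of $\pi_0$ and without $x$-torsion. A map $\psi$ exists, and is unique, exactly when $\xi$ kills $\operatorname{Coker}\phi$. Indeed, $\phi$ is then injective, by comparing lengths at the prime $(\pi_0)$.

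Replacing $S$ by $k[[z,x]]$ and $\xi$ by $z-\pi_0$, where now $\pi_0\in k[[x]]$, gives precisely the category of [Ab1, Theorem 2 and n.3.5.4]. For $K_0=\mathbb Q_p$ the same description is in [Ki], [La3]. So Abrashkin's classification holds in this form for every local field $K_0$.

In particular, strict modules over $O$ killed by $\pi_0$ are classified by finite free $k[[x]]$-modules with $x^eM\subset\phi(\sigma^*M)$. Their category depends only on $k$, $q$ and $e$, and not on the characteristic of $K$.

**3.5.2.** The exclusion of $\mathbb Q_p$ from Theorem 2 is necessary. Note that the construction of $\mathcal F$, and its comparison with $\mathrm{BK}(S)$, did not use this exclusion.

**Proposition 5.** *For $K_0=\mathbb Q_p$ and the frames of type (W), there is no family of equivalences $\mathrm{Mod}'(\mathcal F)\to\mathrm{FGr}'(\mathbb Z_p)_R$ compatible with base change.*

*Proof.* Take $\pi_0=p$. In characteristic $p$ the frame is $(W(R),VW(R),F,V^{-1},p)$. Over $k=\bar{\mathbb F}_p$, n.3.4 identifies $\mathrm{Mod}'(\mathcal F)$ with finite Dieudonné modules. Its only simple objects with endomorphism ring $\mathbb F_p$ are $p:U\to U$ and $p:U'\to U'$, with $\Phi=1$. They would have to correspond to $\mathbb Z/p$ and $\mu_p$, in some order.

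Now let $R=k[t]/t^2$. The map $u\mapsto u-u_\sigma$ is $Vw\mapsto Vw-w$ on $\operatorname{Hom}(U,U')$, and $w\mapsto w-pFw$ on $\operatorname{Hom}(U',U)$. Both are bijections onto $W(R)$. So a morphism between the two objects, in either direction, has a representative with $\eta=0$, and then $f=0$ by (2). But $\operatorname{Hom}(\mathbb Z/p,\mu_p)=\mu_p(R)\ne0$. ∎

## 4. The associated Galois modules

Let $O$, $K$ and $e$ be as in n.3.5.1. Let $\Gamma_K$ be the absolute Galois group, with ramification subgroups $\Gamma_K^{(v)}$ in Serre's upper numbering.

### 4.1. Ramification estimates

Theorem 1 lets us obtain the bound of [Ab1, Theorem 5] by Fontaine's method [Fo].

**Theorem 4.** *If $G\in\mathrm{FGr}'(O_0)_O$ is killed by $\pi_0^N$, $N\geq 1$, then $\Gamma_K^{(v)}$ acts trivially on $G(\bar K)$ for*
$$v>e\Bigl(N+\frac1{q-1}\Bigr)-1.$$

*Proof.* By Theorem 1 we may take $G=X[\pi_0^N]$ for a $\pi_0$-divisible module $X$. Let $L=K(G(\bar K))$. For a finite extension $K'/K$, put $\mathfrak a^m_{K'}=\{y:v_K(y)\ge m\}$. By [Yo, Theorem 1.1], it suffices to show the following for $m>e(N+1/(q-1))$: if there is an $O$-algebra map $\lambda:O_L\to O_{K'}/\mathfrak a^m_{K'}$, then $L\subset K'$.

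Choose coordinates on the formal completion $\hat X$ in which $\mu_{q-1}\subset O_0$ acts by scalars. Then $[\pi_0](y)=\pi_0y+(\text{terms of degree}\ge q)$. By successive approximation,
$$[\pi_0]:\hat X(\mathfrak a^s)\to\hat X(\mathfrak a^{s+e})$$
is bijective for $s>e/(q-1)$. Take $s=m-eN$.

For $y\in G(O_L)$, lift $\lambda(y)$ to $\tilde y\in\varprojlim_nX(O_{K'}/p^n)$ by formal smoothness. Then $[\pi_0^N]\tilde y\in\hat X(\mathfrak a^m_{K'})$. Correcting $\tilde y$ by an element of $\hat X(\mathfrak a^s_{K'})$ gives a point $y'\in G(O_{K'})$ congruent to $\lambda(y)$ modulo $\mathfrak a^s_{K'}$.

Since $m>1$, the map $\lambda$ preserves the valuation of a uniformiser of $L$. So it induces an injection $O_L/\mathfrak a_L^s\to O_{K'}/\mathfrak a^s_{K'}$. If $y_1'=y_2'$, then $y_1-y_2$ is therefore a torsion point of $\hat X(\mathfrak a^s_L)$, hence zero. Thus $y\mapsto y'$ is injective, and all points of $G$ are rational over $K'$. ∎

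### 4.2. Description of the Galois modules

Let $C$ be the completion of $\bar K$.

**Theorem 5.** *A finite $O_0[\Gamma_K]$-module is of the form $G(\bar K)$ with $G\in\mathrm{FGr}'(O_0)_O$ if and only if it is a quotient of two stable $O_0$-lattices in a crystalline $K_0$-linear representation $\mathcal V$ with Hodge–Tate weights in $\{0,1\}$, such that $K_0$ acts on the weight one part of $\mathcal V\otimes_{\mathbb Q_p}C$ through the inclusion $K_0\subset C$.*

*Proof.* By [Ta] and [Ki, Corollary 2.2.6], the Tate module identifies $p$-divisible groups over $O$ with stable lattices in crystalline representations with weights in $\{0,1\}$. The weight one part is $\operatorname{Lie}X\otimes_OC(1)$. So the lattices in the statement are exactly the Tate modules of $\pi_0$-divisible modules; cf. [Ph, §4.6]. Inclusions of lattices correspond to isogenies, and Theorem 1 applies. ∎
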